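\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SP}{\mathbb S}
\newcommand{\uF}{\underline{\mathbb F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\gl}{\mathrm{gl}_1}
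\newcommand{\BGL}{\mathrm{BGL}_1}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}

\title{Invariant planes and the linearity of\\ equivariant Hopkins--Mahowald spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Hopkins and Mahowald, an $\E_2$-ring with $p=0$ is a generalized Eilenberg Mac Lane spectrum. We determine when this holds equivariantly for a finite $p$-group $G$. Every $\E_V$-algebra in $G$-spectra with $p=0$ lifts to a Mackey functor valued in $\Z$-modules if and only if $V$ has a $2$-dimensional subrepresentation. For all other $V$, even the fixed points of the free such algebra fail to be Eilenberg Mac Lane. This disproves Levy's suggestion that $\dim V\geq 2$ is enough. The failure is unbounded: as $G$ and $V$ vary, these fixed points detect every element of $\pi_*(\SP/p)$.
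\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. All spectra in this paper are $p$-local. The spectrum $\F_p$ has a presentation with no generators and one relation.

\begin{theorem}[Mahowald \cite{Mah}, Hopkins {\cite[Theorem 4.18]{MNN}}]\label{hm}
The free $\E_2$-ring with a nullhomotopy of $p$ is $\F_p$.
\end{theorem}

It follows that an $\E_2$-ring in which $p=0$ is an $\F_p$-module, so that its underlying spectrum is described by homological algebra. Our subject is the equivariant form of this consequence.

\begin{construction}
Let $V$ be a real orthogonal representation of a finite group $G$. The unit $1-p$ determines a $V$-fold loop map $\mu_V:\Omega^VS^{V+1}\to\BGL(\SP)$. Its Thom spectrum $X_{V,p}$ is the free $\E_V$-algebra in $G$-spectra with a nullhomotopy of $p$.
\end{construction}

The following was proved by Behrens--Wilson for the regular representation of $C_2$ \cite{BW}, by Hahn--Wilson for cyclic groups \cite{HW}, and by Levy in general \cite[Theorem A]{Levy}.

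\begin{theorem}[Behrens--Wilson, Hahn--Wilson, Levy]\label{levy}
If $\lambda$ is a faithful $2$-dimensional representation of a $p$-group, then $X_{\lambda,p}\simeq\uF_p$ as $\E_\lambda$-algebras.
\end{theorem}

Levy also showed that $X_{V,p}$ is not $\uF_p$ in any other case. It could still be algebraic in a weaker sense.

\begin{definition}
For a commutative ring $k$, a $G$-spectrum is \emph{$k$-linear} if it admits a module structure over the inflation of the ring spectrum $k$. Equivalently, it lifts to a Mackey functor valued in the $\infty$-category of $k$-modules.
\end{definition}

\begin{question}[Levy]\label{question}
For which $G$ and $V$ is $X_{V,p}$ an $\F_p$-linear $G$-spectrum?
\end{question}

When $\dim V\geq2$, all geometric fixed points of $X_{V,p}$ are $\F_p$-modules \cite[Lemma 2.6]{Levy}. On this evidence Levy suggested that $\dim V\geq 2$ is the only condition needed, and he stated that this is so for abelian groups \cite[\S5]{Levy}. The suggestion turns out to be false, and the relevant condition is representation theoretic. Call a $2$-dimensional subrepresentation a \emph{plane}. It need not be faithful or irreducible.

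\begin{customthm}{A}\label{A}
For a representation $V$ of a finite $p$-group $G$, the following are equivalent.
\begin{enumerate}[label=(\arabic*),nosep]
\item $V$ contains a plane.
\item Every $\E_V$-algebra $R$ with $p=0$ in $\pi_0^GR$ is $\Z$-linear.
\item $X_{V,p}$ is $\Z$-linear.
\item $X_{V,p}^G$ is a generalized Eilenberg Mac Lane spectrum.
\item The unit $\SP\to X_{V,p}^G$ extends over $\F_p$.
\end{enumerate}
\end{customthm}

\begin{corollary}\label{cor}
Let $G$ be any finite group. If $X_{V,p}$ is $\F_p$-linear, or is a retract of a $\Z$-linear $G$-spectrum, then a Sylow $p$-subgroup of $G$ preserves a plane in $V$.
\end{corollary}

For example, $X_{V,2}$ is not linear for the quaternion group $Q_8$ acting on $V=\HH$. At odd primes, every nonabelian $p$-group gives a counterexample, since it has an irreducible real representation of dimension at least $2p$.

If $X_{V,p}$ were $\F_p$-linear, the map $\SP/p\to X_{V,p}^G$ would kill every class of positive Adams filtration. In fact no nonzero class is killed for all $G$ and $V$.

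\begin{customthm}{B}\label{B}
For every $k$ there is a finite $p$-group $G$ with a complex representation $V\neq0$ such that $\pi_i(\SP/p)\to\pi_i^GX_{V,p}$ is injective for all $i\leq k$.
\end{customthm}

When a plane exists, we can often improve $\Z$ to $\F_p$.

\begin{customthm}{C}\label{C}
Let $G$ be a finite $p$-group and $\lambda\subset V$ a plane.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $\lambda^G\neq0$, then $X_{V,p}$ is $\F_p$-linear.
\item If $\lambda$ embeds $G$ in $\mathrm{SO}(2)$, then $X_{V,p}\simeq\uF_p\otimes B_+$ for a $G$-space $B$.
\item If $p$ is odd, then $X_{V,p}\oplus\Sigma X_{V,p}$ is $\F_p$-linear.
\end{enumerate}
\end{customthm}

For $p$-groups, then, Question \ref{question} is answered completely with $\Z$ in place of $\F_p$, and at odd primes it is answered up to retracts. Two points remain open. We do not know whether a plane always makes $X_{V,p}$ itself $\F_p$-linear, and we do not prove a converse to Corollary \ref{cor} for groups that are not $p$-groups.

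\medskip
The implication $(1)\Rightarrow(2)$ of Theorem \ref{A} comes from Theorem \ref{levy} and Levy's module structures over $\THH(\F_p)$ and $\THR(\F_2)$. The main work is to recover a plane from condition (5). A unital map $\F_p\to X_{V,p}^G$ makes certain homology classes of $\Omega^VS^{V+1}$ equivariant, and we project these to spaces of small configurations in $V$. At $p=2$ this produces an invariant $1$-cycle of odd degree in the projective space of $V$, which we resolve into an invariant polygon. At odd primes we pass to the fixed points of the Frattini subgroup and use the localization theorem.

The closest precedent we know for Theorem \ref{B} is Veen's detection of $v_{n-1}$ in the homotopy fixed points of $n$-fold iterated $\THH(\F_p)$, for $n\leq p$ and $p\geq5$ \cite{Veen}. Our proof uses filtered Loday constructions as in \cite{AKS}, the filtration of the sphere from \cite{GIKR}, and groups of a kind studied by Scoppola \cite{Sco} and Malestein--Putman \cite{MP}.

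\section{Thom spectra and module structures}\label{modules}

From now on $G$ is a finite $p$-group. We write $X_V=X_{V,p}$ and $Y_V=\Omega^VS^{V+1}$. A \emph{Borel $W$-spectrum} is a functor from $BW$ to spectra, and (co)homology has coefficients in $\F_p$. We use the following standard facts; see \cite{LMS,BW,Levy} for the first two and \cite{RS,GM} for the third.

\begin{enumerate}[label=(T\arabic*)]
\item The map $\mu_V$ is the stabilization $Y_V\to\Omega^\infty\Sigma\SP$ followed by the infinite loop $G$-map induced by $1-p:\SP\to\gl\SP$. Over the bottom cell $S^1\to Y_V$ its Thom spectrum is $\SP/p$. There is a Thom class $X_V\to\uF_p$, which gives $\uF_p\otimes X_V\simeq\uF_p\otimes Y_{V+}$ and is the equivalence in Theorem \ref{levy}.

\item Let $K$ be normal in $G$ and $W=G/K$. The Borel $W$-spectrum $\Phi^KX_V$ is the Thom spectrum of $Y_V^K\to\Omega^\infty\Sigma\SP^K\to\BGL(\SP)$. The second map is induced by the map of Borel $W$-spectra
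\[\phi:\SP^K\xrightarrow{1-p}\gl(\SP^K)\to\gl(\Phi^K\SP)=\gl\SP,\]
whose target has trivial action.

\item $Y_V$ is $G$-equivalent to the space $C(V;S^1)$ of finite subsets of $V$ with labels in $S^1$, where a point disappears when its label is the base point. Stabilization is given by the Pontryagin--Thom collapse, and so takes disjoint unions to sums.
\end{enumerate}

\begin{lemma}\label{oriented}
The composite $\SP^K\xrightarrow{\phi}\gl\SP\to\gl\F_p$ is null as a map of Borel $W$-spectra.
\begin{proof}
The source is connective and the target is discrete, so we can check on $\pi_0$. As $K$ is a $p$-group, the degree of an element of $\pi_0^K\SP$ on geometric fixed points is congruent mod $p$ to its underlying degree. So $[K/L]$ is sent to $(1-p)^{[K:L]}=1\in\F_p^\times$.
\end{proof}
\end{lemma}

For a plane $\lambda$ with $\lambda^G=0$, Levy associates to an $\E_\lambda$-algebra $R$ the $\E_1$-ring $N^\lambda R=\int_{\lambda-0}R$, and shows that $R$ is naturally an $N^\lambda R$-module \cite[Corollary 2.2]{Levy}.

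\begin{proposition}\label{positive}
Let $\lambda\subset V$ be a plane, and let $R$ be an $\E_V$-algebra with $p=0$ in $\pi_0^GR$. Then $R$ is $\Z$-linear. If $\lambda^G\neq0$, it is $\F_p$-linear.
\begin{proof}
A nullhomotopy of $p$ gives a map of $\E_\lambda$-algebras $X_\lambda\to R$. Let $\bar G$ be the image of $G$ in $\mathrm O(2)$. The $\E_\lambda$-algebra $X_\lambda$ is inflated from $\bar G$, where it is $\uF_p$ by Theorem \ref{levy}. If $\lambda^G\neq0$, we obtain maps of $\E_1$-rings $\F_p\to X_\lambda\to R$, and are done.

Otherwise $R$ is a module over $N^\lambda X_\lambda$. This is the inflation of the $\bar G$-ring $A=N^\lambda\uF_p$, as one sees by writing both as the Thom spectrum over $\Omega\mathrm{Map}(S(\lambda),S^{\lambda+1})$ \cite{HHKWZ}. It is therefore enough to find an $\E_1$-map $\Z\to A^{\bar G}$.

Since $\uF_p$ is a commutative $\bar G$-ring, $A$ is the tensor $S(\lambda)\otimes\uF_p$ of commutative $\bar G$-rings. This is $\THH(\F_p)$ when $\bar G$ consists of rotations, and it is $\THR(\F_2)$ when $\bar G$ is dihedral; see \cite[Lemma 2.5 and Remark 3.4.1]{Levy} and \cite{AKGH}. Thus $A^{\bar G}$ receives an $\E_\infty$-map from $\mathrm{TC}(\F_p;p)$, respectively from $\mathrm{TCR}(\F_2;2)^{C_2}$. Hesselholt--Madsen \cite{HM} and Dotto--Moi--Patchkoria \cite{DMP} computed
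\[\mathrm{TC}(\F_p;p)\simeq\Z_p\oplus\Sigma^{-1}\Z_p,\qquad \mathrm{TCR}(\F_2;2)\simeq\underline\Z_2\oplus\Sigma^{-1}\underline\Z_2.\]
In both cases the connective cover of the source is the discrete ring $\Z_p$, which gives the required map.
\end{proof}
\end{proposition}

\section{Invariant homology classes}\label{classes}

In this section we recover a plane from a unital map $\F_p\to X_V^G$.

Let $K$ be normal in $G$ and $W=G/K$. Let $M$ be the space of $K$-orbits in $V$, topologized as the disjoint union of the manifolds of orbits of each type. By (T3), $Y_V^K$ is the labelled configuration space $C(M;S^1)$. Let $F_j\subset Y_V^K$ consist of the configurations with at most $j$ orbits, and put $D_j=F_j/F_{j-1}$. Then $D_j$ is the Thom space of the rank $j$ permutation bundle over the smooth $W$-manifold of $j$-element subsets of $M$. In particular it has no reduced homology below degree $j$.

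For a pointed space $Z$, let $\tilde\F_p[Z]$ be the reduced free topological $\F_p$-vector space on $Z$. It models $\F_p\otimes Z$, and for a $G$-space the homotopy groups of its fixed points are the Bredon homology groups $\tilde H^G_*(Z;\uF_p)$ \cite{dS}. Following Dold \cite{Dold}, define equivariant homomorphisms
\[h_j:\tilde\F_p[Y_V^K]\to\tilde\F_p[D_j]\]
by sending a configuration to the sum of its subconfigurations with $j$ orbits.

\begin{lemma}\label{dold}
For each $m$, the map $(h_1,\dots,h_m):\F_p\otimes F_m\to\bigoplus_{j\leq m}\F_p\otimes D_j$ is an equivalence of Borel $W$-spectra. The maps $h_1,\dots,h_m$ also identify $\tilde H_d(Y_V^K)$ with $\bigoplus_{j\leq m}\tilde H_d(D_j)$ for $d\leq m$.
\begin{proof}
The map $h_j$ vanishes on $F_{j-1}$ and is the quotient map on $F_j$, so the first claim follows by induction on $m$. The second follows from the first and the connectivity of the $D_j$.
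\end{proof}
\end{lemma}

\subsection*{The prime $2$}

Let $P(V)$ be the projective space of $V$. Choose a triangulation of $S(V)$ invariant under $G\times\{\pm1\}$ that descends to $P(V)$. After subdividing, we can assume that an element of $G$ preserving a simplex of $S(V)$ or $P(V)$ fixes it pointwise. Chains are simplicial, with coefficients in $\F_2$. The $G$-invariant chains compute Bredon homology with coefficients in $\uF_2$.

\begin{lemma}\label{polygon}
If $P(V)$ has a $G$-invariant $1$-cycle that is nonzero in $H_1(P(V))$, then $V$ contains a plane.
\begin{proof}
The cycle is an invariant graph in which each vertex has even valence. A $2$-group $\Gamma$ acting on a set of even size preserves a partition into pairs. Indeed, a nontrivial orbit $\Gamma/H$ is paired by the fibres of $\Gamma/H\to\Gamma/H'$, where $H'\supset H$ with index $2$, and the number of fixed points is even. Applying this to one vertex in each orbit, we get a $G$-invariant pairing of the edges at each vertex.

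Following the pairing resolves the graph into a disjoint union of polygons, with an action of $G$ and an equivariant map to $P(V)$. An odd number of these polygons are nonzero in $H_1(P(V))=\F_2$, so $G$ preserves one such polygon $C$. Then $\tilde C=C\times_{P(V)}S(V)$ is a connected polygon, and $G$ acts on it through a subgroup of a dihedral group.

Let $V'$ be the span of the image of $\tilde C$ in $S(V)$. It is a representation of that cyclic or dihedral group, so it is a sum of representations of dimension at most $2$. The image of $\tilde C$ is connected and stable under $-1$, so $\dim V'\geq2$. Hence $V'$ contains a plane.
\end{proof}
\end{lemma}

Let $L$ be the tautological line bundle on $P(V)$. Its Thom space $P(V)^L$ is the mapping cone of $\pi:S(V)\to P(V)$.

\begin{lemma}\label{surface}
If the restriction $\tilde H_2^G(P(V)^L;\uF_2)\to\tilde H_2(P(V)^L)$ is nonzero, then $V$ contains a plane.
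\begin{proof}
A class with nonzero restriction is represented by a pair $(b,c)$, where $b$ is an invariant $2$-chain on $P(V)$ and $c$ is an invariant $1$-cycle on $S(V)$ with $\partial b=\pi c$.

Call a simplex of $P(V)$ \emph{twisted} if some element of $G$ exchanges its two lifts. The twisted simplices form a subcomplex. The images under $\pi$ of the invariant chains on $S(V)$ are exactly the invariant chains supported on untwisted simplices. So after changing $(b,c)$ by a boundary, we can assume that $b$ is supported on twisted simplices. Then $\partial b$ and $\pi c$ are equal and have disjoint supports, so both vanish. Thus $b$ is a cycle, and $c$ is the full preimage of an invariant $1$-cycle $\bar c$ on $P(V)$.

One of $(b,0)$ and $(0,c)$ is nonzero in $\tilde H_2(P(V)^L)$. If it is $(0,c)$, then $[\bar c]\neq0$, and Lemma \ref{polygon} applies. If it is $(b,0)$, then $[b]\neq0$ in $H_2(P(V))$. Orient the simplices invariantly, and lift $b$ to an invariant integral chain $\tilde b$. The reduction of $\frac12\partial\tilde b$ is an invariant $1$-cycle representing the Bockstein of $[b]$. This is nonzero because $Sq^1w_1(L)=w_1(L)^2$, so Lemma \ref{polygon} applies again.
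\end{proof}
\end{lemma}

\begin{proposition}\label{two}
Let $p=2$. If there is a unital map $f:\F_2\to X_V^G$, then $V$ contains a plane.
\begin{proof}
We take $K=1$. Let $U$ be the underlying Thom class, let $Q_1$ be the Milnor primitive of degree $3$, and define $c\in H^3(Y_V)$ by $Q_1U=cU$. Since $Q_1$ is a derivation, this characteristic class is additive on sums of spherical fibrations.

Choose $\xi\in H_3(\F_2)$ pairing nontrivially with $Q_1$. Applying $f$ and the Thom isomorphism gives a class $z\in H_3^G(Y_V;\uF_2)$. Since $f^*U$ is the fundamental class of $\F_2$, the underlying class $\bar z$ satisfies $\langle c,\bar z\rangle=1$. In particular $V\neq0$.

Fixing three points of $V$ and letting their labels vary gives a $3$-torus in $Y_V$, with fundamental class $\iota^3$. On this torus, $\mu_V$ is a sum of fibrations pulled back from circles, so $\langle c,\iota^3\rangle=0$. Also $h_2$ is a sum of maps factoring through $2$-tori, so $h_2(\iota^3)=0$, while $h_3(\iota^3)$ generates $\tilde H_3(D_3)=\F_2$. As $D_1\simeq S^1$, Lemma \ref{dold} shows that the kernel of $h_2$ on $H_3(Y_V)$ is spanned by $\iota^3$. Hence $h_2(\bar z)\neq0$.

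The space of $2$-element subsets of $V$ is $G$-equivalent to $P(V)$, with permutation bundle $1\oplus L$. So $D_2\simeq\Sigma P(V)^L$, and Lemma \ref{surface} applies to $h_2(z)$.
\end{proof}
\end{proposition}

\subsection*{Odd primes}

Now let $p$ be odd and let $K$ be the Frattini subgroup of $G$. Then $W$ is elementary abelian, and a subgroup of $G$ that surjects onto $W$ is all of $G$. Write
\[H^*(BW)=\Lambda[x_1,\dots,x_n]\otimes\F_p[\beta x_1,\dots,\beta x_n],\qquad \omega=x_1\cdots x_n,\qquad e=\prod_{0\neq x\in H^1(BW)}\beta x.\]
The class $\omega$ annihilates every class of odd degree, but $e^r\omega\neq0$ for all $r$.

By Lemma \ref{oriented}, $\phi$ lifts to the fibre $\ell$ of $\gl\SP\to\gl\F_p$. So the spherical fibration in (T2) is $\F_p$-oriented over $(Y_V^K)_{hW}$. Let $U$ be its Thom class, and define $q\in H^{2p-2}_W(Y_V^K)$ by $P^1U=qU$. By the Cartan formula, this characteristic class is additive on sums of oriented fibrations.

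\begin{lemma}\label{normalizer}
Suppose $V$ contains no plane. If $v\in V$ and $G'=G_vK$ has index $p$ in $G$, then the normalizer of $G_v$ is contained in $G'$.
\begin{proof}
If not, the normalizer surjects onto $W$, so $G_v$ is normal in $G$. The Frattini quotient of $G/G_v$ is $G/G'$, so $G/G_v$ is a nontrivial cyclic group of odd order. The orbit of $v$ spans a nontrivial representation of this group, which contains a plane.
\end{proof}
\end{lemma}

\begin{lemma}\label{vanish}
Suppose $V$ contains no plane, and let $m=2p-2$. Then $\omega q$ restricts to zero in $H^*(BW\times F_m^W)$.
\begin{proof}
The $G$-orbit of $v$ consists of $[G:G_vK]$ orbits of $K$, and this number is $1$ only when $v\in V^G$. So a point of $F_m^W$ consists of a configuration in $V^G$ together with at most one other $G$-orbit, which is made up of exactly $p$ orbits of $K$. Let $Z$ be the manifold of such $G$-orbits. We get a map $F_m^W\to C(V^G;S^1)\times\Sigma Z_+$. By (T3) and additivity, it is enough to treat the two factors separately.

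On the first factor the fibration is pulled back from $C(V^G;S^1)$, with no dependence on $BW$. Since $\dim V^G\leq1$, this space is $S^1$ or $\Omega S^2$. Its homology in degree $2p-2$ is zero or is carried by a torus on which the fibration is a sum of fibrations pulled back from circles. So $q$ vanishes here.

For the second factor, let $Z_0$ be a component of $Z$. Choose a point $v$ in one of its orbits, and put $G'=G_vK$ and $W'=G'/K$. The stabilizer of a point is constant as its orbit moves along a path in $Z_0$. So monodromy can move $v$ only by an element normalizing $G_v$, which lies in $G'$ by Lemma \ref{normalizer}. We can therefore write the orbits $O\in Z_0$ continuously as $O=G\times_{G'}O'$.

It follows that the Pontryagin--Thom map $Z_0\to\Omega^\infty\SP^G$ is a transfer from $G'$. Apply $\phi$, which commutes with transfers because it is a map of Borel $W$-spectra. We see that the fibration over $BW\times\Sigma Z_{0+}$ is classified by the suspension of
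\[\tr(a)\in\ell^0(BW\times Z_0),\qquad\text{for some }a\in\ell^0(BW'\times Z_0).\]
Hence $q$ is the suspension of $\bar q(\tr\,a)$, where $\bar q:\ell^0(-)\to H^{2p-3}(-)$ is the additive operation obtained by looping the universal class $q$.

As $BW'\times Z_0$ is connected, we can write $a=a_0+a_1$, where $a_0\in\pi_0\ell$ is constant and $a_1$ lifts to $\tau_{\geq1}\ell$. The spectrum $\tau_{\geq1}\ell$ has no homotopy below degree $2p-3$. On it, $\bar q$ is therefore induced by a map of spectra to $\Sigma^{2p-3}\F_p$, and so commutes with transfers. The transfer $H^*(BW'\times Z_0)\to H^*(BW\times Z_0)$ is zero, because restriction is surjective and the index is $p$. Thus $\bar q(\tr\,a)=\bar q(\tr\,a_0)$. This class is pulled back from $BW$ and has odd degree, so $\omega$ annihilates it.
\end{proof}
\end{lemma}

\begin{proposition}\label{odd}
Let $p$ be odd. If there is a unital map $f:\F_p\to X_V^G$, then $V$ contains a plane.
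\begin{proof}
Let $m=2p-2$, and choose $\xi\in H_m(\F_p)$ pairing to $1$ with $P^1$. The composite $\F_p\to X_V^G\to(\Phi^KX_V)^{hW}$ and the Thom isomorphism carry $\xi$ to a class $z\in\pi_m(\F_p\otimes Y_V^K)^{hW}$ whose underlying class pairs to $1$ with $q$. By Lemma \ref{dold}, applying $(h_1,\dots,h_m)$ to $z$ gives a class $z'\in\pi_m(\F_p\otimes F_m)^{hW}$ with the same underlying class. Pairing with $z'$ is an $H^*(BW)$-linear map
\[\theta:\tilde H^*_W(F_m)\to H^{*-m}(BW),\qquad\theta(q)=1.\]

The space $F_m$ is built in finitely many steps from Thom spaces over $W$-manifolds, so the pair $(F_m,F_m^W)$ is equivalent to a finite-dimensional relative $W$-complex with no fixed cells. The class $e$ restricts to zero on every proper subgroup of $W$, so a power of $e$ annihilates $H^*_W(F_m,F_m^W)$. If $V$ contains no plane, Lemma \ref{vanish} then gives $e^r\omega q=0$ in $H^*_W(F_m)$ for some $r$. Applying $\theta$ yields $e^r\omega=0$, a contradiction.
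\end{proof}
\end{proposition}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{positive} gives $(1)\Rightarrow(2)$, and $(3)$ is a special case of $(2)$. The fixed points of a $\Z$-linear $G$-spectrum form a $\Z$-module, so $(3)\Rightarrow(4)$. If $(4)$ holds, $\pi_0^GX_V$ splits off $X_V^G$ as an Eilenberg Mac Lane spectrum. The unit is killed by $p$, so it extends over $\F_p$, which is $(5)$. Finally, $(5)\Rightarrow(1)$ is Proposition \ref{two} for $p=2$ and Proposition \ref{odd} for $p$ odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The construction of $X_{V,p}$ commutes with restriction to a Sylow $p$-subgroup $P$. Under the hypothesis, $X_{V,p}^P$ is a retract of a $\Z$-module, so it satisfies condition (4) of Theorem \ref{A}.
\end{proof}

\section{Detecting the Moore spectrum}

In this section we prove Theorem \ref{B}. The representations we use have all their isotropy in a normal subgroup with large elementary abelian quotient. That such representations exist is known \cite{Sco,MP}; we include a short construction.

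\begin{lemma}\label{groups}
Let $n=p^a$ with $a\geq1$. There is a $p$-group $G$, a normal subgroup $K$ with $W=G/K\cong(\Z/p)^n$, and a complex representation $V\neq0$, such that $V^K=0$ and $W$ acts freely on $S(V)/K$.
\begin{proof}
Let $\mathcal O=\F_{p^n}\langle T\rangle/(T^{n+1})$, where $Tx=x^pT$. Put $G=1+T\mathcal O$ and $K=1+T^2\mathcal O$. The subgroup $C=1+\F_pT^n$ of $K$ is central in $G$ and has order $p$. Let $V$ be induced from a nontrivial character of $C$, so that $V^C=0$.

If $g=1+xT+\cdots$ with $x\neq0$, then $g^n=1+x^{1+p+\cdots+p^{n-1}}T^n$. The coefficient is the norm of $x$ to $\F_p$, so $g^n$ generates $C$. Thus no element outside $K$ fixes a point of $S(V)$.
\end{proof}
\end{lemma}

Fix such $G$, $K$ and $V$. Let $M=S(V)/K$, triangulated as a finite free simplicial $W$-set. For an $\E_\infty$-ring $A$, write $M\otimes A$ for the tensor in $\E_\infty$-rings, with the Borel $W$-action coming from $M$.

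\begin{lemma}\label{retract}
Let $R=M\otimes\F_p$. There is a map of Borel $W$-spectra $\Phi^KX_V\to\SP/p\otimes R$ under $\SP/p$.
\begin{proof}
The points of $M$ give an equivariant family of $\E_\infty$-maps $\F_p\to R$. The composite
\[(\Sigma^\infty_+S(V))^K\to\SP^K\xrightarrow{\phi}\gl\SP\to\gl R\]
therefore factors as
\[(\Sigma^\infty_+S(V))^K\to M_+\otimes\SP^K\to M_+\otimes\gl\F_p\to\gl R,\]
and is null by Lemma \ref{oriented}. So $\SP^K\to\gl R$ factors equivariantly through the cofibre $(\Sigma^\infty S^V)^K$.

The composite $Y_V\to\Omega^\infty\Sigma\SP\to\Omega^\infty\Sigma^\infty S^{V+1}$ factors through the evaluation $Y_V\to S^{V+1}$ at $0\in V$. On $K$-fixed points, evaluation is a retraction $Y_V^K\to S^1$ onto the bottom cell. Thus the local system of $R$-modules $R\otimes\mu_V$ on $Y_V^K$ is equivariantly pulled back along this retraction. Taking colimits, we find that $R\otimes\SP/p\to R\otimes\Phi^KX_V$ has an equivariant left inverse. Now precompose with the unit of $R$.
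\end{proof}
\end{lemma}

Say that a Borel $W$-spectrum has \emph{isotropy at most $j$} if it is a finite extension of spectra induced from subgroups of order at most $j$.

\begin{lemma}\label{weights}
Let $A$ be a nonnegatively graded $\E_\infty$-ring. For $j\geq1$, the weight $j$ part of $M\otimes A$ has isotropy at most $j$.
\begin{proof}
The ring $M\otimes A$ is the realization of $A^{\otimes M_\bullet}$. Let $P=M^j/\Sigma_j$. In simplicial degree $d$, the weight $j$ part is
\[\bigoplus_{\sigma\in P_d}\ \bigotimes_{x\in M_d}A_{\sigma(x)},\]
where $\sigma(x)$ is the multiplicity of $x$ in $\sigma$. The structure maps cover those of $P$, so the skeleta of the finite simplicial set $P$ induce a finite equivariant filtration. Each quotient is a direct sum indexed by nondegenerate simplices of $P$, and $W$ permutes the summands accordingly. The stabilizer of $\sigma$ acts freely on its support, so it has order at most $j$.
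\end{proof}
\end{lemma}

\begin{lemma}\label{ghost}
Let $X$ be a Borel $W$-spectrum with isotropy at most $m-1$. Let $Y$ be a spectrum with trivial action that has a filtration of length at most $m$ whose quotients are $\F_p$-modules. If $n\geq m^2$, then for any equivariant map $X\to Y$ the composite $X^{hW}\to X\to Y$ is null.
\begin{proof}
Write $bX$ for the Borel complete genuine $W$-spectrum associated to $X$. Let $\cF$ be the family of subgroups of rank less than $m$. Then $E\cF_+\otimes bX\simeq bX$, so the composite factors through the restriction map $(E\cF_+\otimes bY)^W\to Y$. We show that this map is null.

For $H\subset W$, let $L_H=E(W/H)_+\wedge\tilde E\cF_{<H}$, where $\cF_{<H}$ is the family of proper subgroups of $H$. Filter $\cF$ by rank and use the filtration of $Y$. This gives $E\cF_+\otimes bY$ a filtration of length at most $m^2$, whose quotients are sums of spectra $L_H\otimes bJ$ with $J$ an $\F_p$-module with trivial action.

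We claim that if $W_1\subset W_0\subset W$ with $[W_0:W_1]=p$, then restriction $(L_H\otimes bJ)^{W_0}\to(L_H\otimes bJ)^{W_1}$ is null. If $H\not\subset W_1$, the target is zero. Otherwise write $W_i=H\times C_i$ with $C_1\subset C_0$. The group $C_0$ acts trivially on the $\F_p$-module $\Phi^HbJ$. By the Adams isomorphism, the map is then the tensor product of $\Phi^HbJ$ with the transfer $BC_{0+}\to BC_{1+}$. This transfer is zero in mod $p$ homology, which proves the claim.

So each restriction to a subgroup of index $p$ lifts one step deeper into the filtration. Restriction from $W$ to the trivial group is a composite of $n\geq m^2$ such maps, and is therefore null.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cA^w=\mathrm{Tot}\,\tau_{\geq w}(\F_p^{\otimes\bullet+1})$ for $w\geq0$. This is a filtered $\E_\infty$-ring, since the Whitehead filtration is lax symmetric monoidal. We have $\gr^0\cA=\F_p$, so each $\gr^w\cA$ is an $\F_p$-module. Its homotopy is the part of the Adams $E_2$-term in internal degree $w$, which is finite. Moreover $\cA^0=\lim_m\cA^0/\cA^m$ is the $p$-complete sphere. As the groups $\pi_i(\SP/p)$ are finite, we can choose $m$ so that
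\[\pi_i(\SP/p)\to\pi_i(\SP/p\otimes\cA^0/\cA^m)\]
is injective for all $i\leq k$. Choose $G$ and $V$ as in Lemma \ref{groups}, with $n\geq m^2$.

Form the tensor $\cR=M\otimes\cA$ in filtered $\E_\infty$-rings. Collapsing $M$ gives an equivariant map $\cR\to\cA$, where $\cA$ has trivial action. The functor $\gr$ is symmetric monoidal and preserves colimits, so $\gr\,\cR=M\otimes\gr\,\cA$. In particular $\gr^0\cR=M\otimes\F_p$, and $\cR^1/\cR^m$ has isotropy at most $m-1$ by Lemma \ref{weights}.

Suppose that $\alpha\in\pi_i(\SP/p)$ maps to zero in $\pi_i^GX_V$, with $i\leq k$. By Lemma \ref{retract}, it maps to zero in $(\SP/p\otimes\gr^0\cR)^{hW}$. Its image in $(\SP/p\otimes\cR^0)^{hW}$ therefore lifts to $(\SP/p\otimes\cR^1)^{hW}$. It follows that its image in $\SP/p\otimes\cA^0/\cA^m$ factors through
\[(\SP/p\otimes\cR^1/\cR^m)^{hW}\to\SP/p\otimes\cA^1/\cA^m.\]
This map is null by Lemma \ref{ghost}, so $\alpha=0$ by the choice of $m$.
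\end{proof}

\section{Linearity over $\F_p$}

To prove Theorem \ref{C}, we use a model of the loop space that has more symmetry.

\begin{construction}\label{model}
Let $U$ and $T$ be representations, with a base point $t\in S(T)^G$. Let $Z(U,T)$ be the $G$-space of maps $D(U)\to S(U\oplus T)$ that restrict to the inclusion on $S(U)$. It is based at the hemisphere $u\mapsto(u,\sqrt{1-|u|^2}\,t)$. The homeomorphism $S(U\oplus T)/S(U)\cong S^U\wedge S(T)_+$ gives maps
\[Z(U,T)\to\Omega^U\Sigma^U(S(T)_+)\to\Omega^U\Sigma^US(T).\]
The composite is a $G$-equivalence, since it is induced by collapsing the contractible hemisphere. The group $\mathrm O(T)$ acts on $Z(U,T)$, and the first map is equivariant for this action. The hemispheres through the various points of $S(T)$ correspond to the suspension map $S(T)\to\Omega^U\Sigma^US(T)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{C}]
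Part (1) is contained in Proposition \ref{positive}.

For (2), write $V=\lambda\oplus U$. Let $\mathrm{SO}(2)$ act on $\HH=\C\oplus\lambda$ by algebra automorphisms, as in \cite{HW}. The unit quaternions then form a group $\Gamma=S^{\lambda+1}$ in $G$-spaces, which acts on $Z=Z(U,\HH)\simeq\Omega^US^{V+1}$ by left multiplication. The bar construction commutes with fixed points, so $\Gamma\to Z\to Z_{h\Gamma}$ is a fibre sequence of $G$-spaces. Applying $\Omega^\lambda$ gives a fibre sequence
\[Y_\lambda\to Y_V\to B,\qquad B=\Omega^\lambda(Z_{h\Gamma}),\]
whose first map is the standard one.

For each subgroup $H$, the space $Y_V^H$ is connected by (T3). So is $(\Omega^\lambda B\Gamma)^H$, because $S^\lambda$ is obtained from $S^0$ by attaching free cells of dimension at most $2$, while $B(\Gamma^H)$ is connected and $B\Gamma$ is $3$-connected. Hence $B^H$ is connected.

The Thom diagonal and the Thom class give a map $X_V\to\uF_p\otimes B_+$. On $H$-geometric fixed points, this is a colimit over $B^H$ of maps from the Thom spectra of the fibres to $\Phi^H\uF_p$. At the base point the map is $\Phi^HX_\lambda\to\Phi^H\uF_p$, an equivalence by Theorem \ref{levy}. Since $B^H$ is connected, it is an equivalence at every point. This proves (2).

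For (3), take $T=\C$ with trivial $G$-action. Then the circle group acts on $Y_V\simeq Z(V,\C)$, and the map $Y_V\to\Omega^\infty\Sigma^\infty S^1_+$ is equivariant for translation on $S^1$. Split $\Sigma^\infty S^1_+$ as $\SP\oplus\Sigma\SP$. The first component of this map is homotopic to the constant $1$, since the space of self-maps of $D(V)$ fixing the boundary is contractible. The second component is the stabilization.

The multiplication of $S^1$, followed by projection to $\Sigma\SP$, is the identity on each of the two $1$-cells of $S^1\times S^1$ and is $\eta$ on the $2$-cell. As $p$ is odd, $\eta=0$. So the pullback of $\mu_V$ along the action $S^1\times Y_V\to Y_V$ is the external sum of $\mu_V|_{S^1}$ and $\mu_V$, compatibly with restriction to $1\times Y_V$. On Thom spectra we get a left inverse to $X_V\to\SP/p\otimes X_V$, so
\[\SP/p\otimes X_V\simeq X_V\oplus\Sigma X_V.\]
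By Proposition \ref{positive}, $X_V$ is $\Z$-linear, so the left side is the $\F_p$-linear $G$-spectrum $\F_p\otimes_\Z X_V$.
\end{proof}

\begin{thebibliography}{HHKWZ}

\bibitem[AKGH]{AKGH} G.~Angelini-Knoll, T.~Gerhardt, and M.~Hill, \emph{Real topological Hochschild homology via the norm and Real Witt vectors}, arXiv:2111.06970.

\bibitem[AKS]{AKS} G.~Angelini-Knoll and A.~Salch, \emph{A May-type spectral sequence for higher topological Hochschild homology}, Algebr. Geom. Topol. 18 (2018).

\bibitem[BW]{BW} M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[Dol]{Dold} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962).

\bibitem[dS]{dS} P.~F.~dos Santos, \emph{A note on the equivariant Dold--Thom theorem}, J. Pure Appl. Algebra 183 (2003).

\bibitem[DMP]{DMP} E.~Dotto, K.~Moi, and I.~Patchkoria, \emph{On the geometric fixed points of real topological cyclic homology}, J. Lond. Math. Soc. 109 (2024).

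\bibitem[GIKR]{GIKR} B.~Gheorghe, D.~Isaksen, A.~Krause, and N.~Ricka, \emph{$\C$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem[GM]{GM} B.~Guillou and J.~P.~May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[HHKWZ]{HHKWZ} J.~Hahn, A.~Horev, I.~Klang, D.~Wilson, and F.~Zou, \emph{Equivariant nonabelian Poincar\'e duality and equivariant factorization homology of Thom spectra}, arXiv:2006.13348.

\bibitem[HW]{HW} J.~Hahn and D.~Wilson, \emph{Eilenberg--Mac Lane spectra as equivariant Thom spectra}, Geom. Topol. 24 (2020).

\bibitem[HM]{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

\bibitem[Lev]{Levy} I.~Levy, \emph{Eilenberg Mac Lane spectra as $p$-cyclonic Thom spectra}, arXiv:2103.04457.

\bibitem[LMS]{LMS} L.~G.~Lewis, J.~P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

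\bibitem[Mah]{Mah} M.~Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology 16 (1977).

\bibitem[MP]{MP} J.~Malestein and A.~Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J. 168 (2019).

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. 8 (2015).

\bibitem[RS]{RS} C.~Rourke and B.~Sanderson, \emph{Equivariant configuration spaces}, J. Lond. Math. Soc. 62 (2000).

\bibitem[Sco]{Sco} C.~M.~Scoppola, \emph{Groups of prime power order as Frobenius--Wielandt complements}, Trans. Amer. Math. Soc. 325 (1991).

\bibitem[Vee]{Veen} T.~Veen, \emph{Detecting periodic elements in higher topological Hochschild homology}, Geom. Topol. 22 (2018).

\end{thebibliography}
\end{document}
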